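\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Driving functions by averaging angles]{The Loewner driving function of a trajectory arc, by averaging angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsai's theorem on the chordal Loewner driving function of a trajectory arc of a K\"uhnau quadratic differential. Along such an arc a weighted sum of three angles is constant. The integral of each angle against harmonic measure from infinity can be read off from the Poisson formula, and adding the three integrals gives the theorem. No Schwarz--Christoffel formula for the slit domain is needed, and the conformal map is never expanded at the base of the slit. The same argument applies to lattice paths.
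\end{abstract}

\maketitle

\section*{Introduction}
Let $\HH$ be the upper half-plane and let $\gamma:[0,T)\to\overline{\HH}$ be a simple curve with $\gamma(0)=\xi_0\in\RR$ and $\gamma(0,T)\subset\HH$. When $\gamma$ is \emph{parameterized by half-plane capacity}, there are conformal maps $f_t$ of $\HH$ onto $\HH\setminus\gamma(0,t]$ with
\[f_t(z)=z-\frac{2t}{z}+O(z^{-2})\quad\text{as }z\to\infty.\]
We recall two standard facts about these maps; see \cite[Chapter 2]{Pom92} and \cite[Chapters 3 and 4]{Law05}.

First, $f_t$ is continuous on $\overline{\HH}$. The tip $\gamma(t)$ has one preimage $\xi(t)$, and the base $\xi_0$ has two, $C^-(t)<C^+(t)$. Each of the intervals $[C^-,\xi]$ and $[\xi,C^+]$ is mapped homeomorphically onto $\gamma[0,t]$. By reflection, $f_t$ maps the complement of $[C^-,C^+]$ in the sphere conformally onto the complement of $\gamma[0,t]$ and its mirror image.

Second, the \emph{driving function} $\xi$ is continuous, $\xi(0)=\xi_0$, and \emph{Loewner's equation}
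\begin{equation}\label{loewner}
\dot X(t)=\frac{2}{X(t)-\xi(t)}
\end{equation}
holds for $X(t)=f_t^{-1}(a)$ as long as $a\in\CC$ lies off the slit and its mirror image. It also holds for $X=C^\pm$ when $t>0$: restart the evolution at a time $t_0\in(0,t)$ and take $a=C^\pm(t_0)$.

Tsai \cite[Theorem 1.2]{Tsai} found a linear relation and a differential equation for $\xi$ when $\gamma$ is a trajectory arc of a K\"uhnau quadratic differential $Q(w)dw^2$. For polygonal slits, equations of this kind go back to Kufarev; see \cite{PN23}. In current language, Tsai's equation is that of $\mathrm{SLE}_0(\rho)$. The opposite implication, from the equation to the shape of the curve, has since been studied through an integral of motion \cite{ABKM,Zhang} and through flow lines \cite{Krusell}.

The only proof of the general theorem known to us is the original one. It pulls the differential back to $Q(f_t)f_t'^2dz^2$, shows that this is again a K\"uhnau differential with the same boundary degrees, and factors it by a generalized Schwarz--Christoffel formula. The exponents at $\xi$ and $C^\pm$ are then found from the local structure of trajectories and from expansions of $f_t$ at the corners. Finally one coefficient at infinity is extracted.

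We do without the pulled-back differential. Instead we write the definition of a trajectory arc as
\[2\arg\gamma'+\arg Q(\gamma)=\text{constant}\]
and integrate it over $[C^-,C^+]$. The result is the linear relation. At $C^\pm$ we use only the continuity of $f_t$, and the boundary degrees appear on their own, through the value of the constant.

Several ingredients are borrowed. Replacing $\arg f'$ by the argument of a difference quotient is the device in the usual proof of Lindel\"of's theorem \cite[Theorem 3.2]{Pom92}, and following the direction of a chord over a triangle of parameters is Hopf's \cite{Hopf}. The view of $\arg f'$ as the harmonic extension of winding is basic to \cite{MS16,VW20}. The reflection of $Q'/Q$ in Theorem \ref{product}, and the differentiation that leads from the linear relation to the differential equation, are as in \cite{Tsai}.

\section{Main results}
Let $Q$ be meromorphic on $\HH$. For $\phi\in[0,\pi)$, a \emph{$\phi$-trajectory arc} of $Q(w)dw^2$ is a smooth arc that avoids the zeros and poles of $Q$ and whose unit tangent $\mathbf t$ satisfies $e^{-2i\phi}Q\,\mathbf t^2>0$. \emph{Trajectories} are the maximal such arcs with $\phi=0$.

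\subsection*{Definition} We call $Q(w)dw^2$ a \emph{K\"uhnau quadratic differential} on $\HH$ if there is a finite set $E\subset\RR\cup\{\infty\}$, containing $\infty$, with the following properties.
\begin{enumerate}
\item[(i)] $Q$ extends continuously to $\RR\setminus E$, where it is non-zero and has locally constant argument.
\item[(ii)] No $e\in E$ is an essential singularity. That is, near $e$ we have $Q=u^\alpha k(u)$ with $\alpha\in\RR$ and $k$ holomorphic and non-zero at $0$. Here $u=w-e$, or $u=-1/w$ if $e=\infty$.
\end{enumerate}
The \emph{degree} of a real point is its exponent $\alpha$, which is $0$ off $E$. A corner of opening $\pi\psi$ at that point has degree $(\alpha+2)\psi-2$.

In \cite{Tsai}, condition (ii) and the degree are first phrased in terms of trajectories, and then used in the form given here. The first phrasing needs two corrections for the theorem to be true; we explain them in Section 4.

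\begin{theorem}\label{product}
Let $Q(w)dw^2$ be a K\"uhnau quadratic differential on $\HH$ and let $\xi_0\in\RR$ have degree $N$. Then
\begin{equation}\label{Q}
Q(w)=R(w-\xi_0)^Nq(w),\qquad q(w)=\prod_{j=1}^n(w-a_j)^{\alpha_j},
\end{equation}
where $R\neq0$ is constant, the points $a_j\neq\xi_0$ are distinct, and the $\alpha_j$ are real and non-zero. The product $q$ is \emph{symmetric}: its non-real points $a_j$ come in conjugate pairs with equal integer exponents.
\end{theorem}

The main theorem follows. It is stated in \cite{Tsai} for $N\in\{0,1,2,\ldots\}$; the proof below allows any real $N>-2$.

\begin{theorem}[Tsai]\label{main}
Let $Q$ and $\xi_0$ be as in Theorem \ref{product}, with $N>-2$. Let $\gamma$ be a simple curve from $\xi_0$, parameterized by half-plane capacity, such that $\gamma(0,T)\subset\HH$ is a $\phi$-trajectory arc of $Q(w)dw^2$. Then $\gamma$ leaves $\xi_0$ in a definite direction $e^{i\pi\psi}$, $0\le\psi\le1$, so that the corners to its left and right have degrees
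\[\mu^-=(N+2)(1-\psi)-2,\qquad \mu^+=(N+2)\psi-2.\]
Put $A_j(t)=f_t^{-1}(a_j)$ and $\Sigma_0=N\xi_0+\sum_j\alpha_ja_j$. For $t\in(0,T)$,
\begin{equation}\label{linear}
2\xi(t)=-\mu^-C^-(t)-\mu^+C^+(t)-\sum_{j=1}^n\alpha_jA_j(t)+\Sigma_0
\end{equation}
and
\begin{equation}\label{ode}
\dot\xi(t)=-\frac{\mu^-}{C^-(t)-\xi(t)}-\frac{\mu^+}{C^+(t)-\xi(t)}-\sum_{j=1}^n\frac{\alpha_j}{A_j(t)-\xi(t)},
\end{equation}
with $\xi(0)=\xi_0$.
\end{theorem}

We deduce this from three identities that hold whether or not the slit is a trajectory. Let $\beta:[0,\ell]\to\overline{\HH}$ be a simple $C^1$ arc, parameterized by length, with $\beta(0)=\xi_0\in\RR$ and $\beta(0,\ell]\subset\HH$. Assume that it is \emph{analytic at the tip}, meaning that some conformal map of a neighbourhood of $\beta(\ell)$ takes the arc there into $\RR$. Let $f$, $\xi$ and $C^\pm$ be associated with this slit as in the Introduction. For $x\in I=[C^-,C^+]$ define $s(x)$ by $f(x)=\beta(s(x))$.

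Let $q$ be a symmetric product with no $a_j$ on the arc, and put $A_j=f^{-1}(a_j)$. Define three continuous angles on $[0,\ell]$ by
\[\sigma(s)=\arg(\beta(s)-\xi_0),\qquad \chi(s)=\arg\frac{q(\beta(s))}{q(\xi_0)},\qquad \tau(s)=\arg\beta'(s).\]
The branches are fixed by $0\le\sigma\le\pi$, $\chi(0)=0$ and $\tau(0)=\sigma(0)$, where $\sigma(0)$ is understood as a limit.

\begin{theorem}\label{angles}
With this notation,
\begin{align}
\int_I\sigma(s(x))\,dx&=\pi(\xi_0-C^-),\label{sigma}\\
\int_I\chi(s(x))\,dx&=\pi\sum_{j=1}^n\alpha_j(a_j-A_j),\label{chi}\\
\int_I\tau(s(x))\,dx&=\pi(C^+-\xi).\label{tau}
\end{align}
\end{theorem}

Section 2 contains the proof of Theorem \ref{angles}. In Section 3 we prove Theorems \ref{product} and \ref{main}, and extend the latter to slits with corners. Section 4 gives two examples, which also serve to compare our definitions with those of \cite{Tsai}.

\section{Integrals of angles along a slit}
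All three identities come from the following form of the Poisson formula.

\begin{lemma}\label{poisson}
Let $v$ be bounded and harmonic on $\HH$ and continuous at all but finitely many points of $\RR$, with boundary values of compact support. If $v(z)=\im(c/z)+O(|z|^{-2})$ at infinity, with $c$ real, then
\[\int_\RR v(x)\,dx=-\pi c.\]
\end{lemma}
\begin{proof}
Let $y\to\infty$ in $\pi y\,v(iy)=\int_\RR y^2(x^2+y^2)^{-1}v(x)\,dx$.
\end{proof}

\begin{proof}[Proof of \eqref{sigma}]
Take $v(z)=\arg(f(z)-\xi_0)-\arg(z-C^-)$, with both arguments in $[0,\pi]$. Its boundary values are $\sigma(s(x))$ inside $I$ and $0$ outside, and $c=C^--\xi_0$.
\end{proof}

\begin{proof}[Proof of \eqref{chi}]
Take
\[v(z)=\im\sum_j\alpha_j\log\frac{f(z)-a_j}{z-A_j}.\]
Each quotient is holomorphic and zero-free on the simply connected domain $\widehat{\CC}\setminus I$, and we use the logarithm that vanishes at infinity. Thus $c=\sum_j\alpha_j(A_j-a_j)$. The quotients have continuous non-zero limits on $I$ from above, so $v$ is continuous and bounded on $\overline{\HH}$. By symmetry, $c$ is real and $v=0$ on $\RR\setminus I$. On $I$ the sum $\sum_j\alpha_j\arg(x-A_j)$ is constant, because the real $A_j$ lie outside $I$ and the others come in conjugate pairs. Hence $v(x)-\chi(s(x))$ is constant on $I$, and it vanishes at $C^-$.
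\end{proof}

\begin{proof}[Proof of \eqref{tau}]
Fix $\lambda\in(0,1)$ and put
\[z_\lambda=\xi+\lambda(z-\xi),\qquad G(z)=\frac{f(z)-f(z_\lambda)}{z-z_\lambda}.\]
The map $f$ is injective on each of $\HH$, $(-\infty,\xi]$ and $[\xi,\infty)$, so $G$ is continuous and zero-free on $\overline{\HH}\setminus\{\xi\}$. At infinity $G=1+O(z^{-2})$. Let $v$ be the continuous argument of $G$ that vanishes there. Since the arc is analytic at the tip, Schwarz reflection continues $f$, and hence $G$, holomorphically to a neighbourhood of $\xi$. There $G$ is an integer power of $z-\xi$ times a zero-free function, so $v$ is bounded.

We now read off $v$ on $\RR$. The quotient $(\beta(s')-\beta(s))/(s'-s)$, taken to be $\beta'(s)$ when $s=s'$, is continuous and non-zero on the triangle $0\le s\le s'\le\ell$. It therefore has a continuous argument $\Theta(s,s')$ with
\[\Theta(0,s)=\sigma(s),\qquad \Theta(s,s)=\tau(s).\]
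Let $x$ increase from $-\infty$ to $\xi$. As long as $x_\lambda\le C^-$ we have $G(x)>0$, so $v(x)=0$. While $x\le C^-<x_\lambda$ we have $\im G(x)>0$, so $0<v(x)<\pi$. In particular $v(x)=\sigma(s(x_\lambda))$ at $x=C^-$, and continuity gives
\[v(x)=\Theta(s(x),s(x_\lambda))\qquad(C^-\le x<\xi).\]
Next let $x$ decrease from $+\infty$ to $\xi$. Again $v(x)=0$ as long as $x_\lambda\ge C^+$. While $x_\lambda<C^+\le x$ we have $\im G(x)<0$, so $-\pi<v(x)<0$. Thus $v(x)=\sigma(s(x_\lambda))-\pi$ at $x=C^+$, and
\[v(x)=\Theta(s(x),s(x_\lambda))-\pi\qquad(\xi<x\le C^+).\]
The two intervals outside $I$ on which $v\ne0$ have total length $(\lambda^{-1}-1)|I|$. Lemma \ref{poisson} with $c=0$ now gives
\[\left|\int_I\Theta(s(x),s(x_\lambda))\,dx-\pi(C^+-\xi)\right|\le\pi(\lambda^{-1}-1)|I|.\]
Let $\lambda\to1$ and use bounded convergence.
\end{proof}

\section{Slits along $\phi$-trajectory arcs}

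\begin{proof}[Proof of Theorem \ref{product}]
By (i) and reflection, $Q'/Q$ extends to a meromorphic function on $\CC\setminus E$ that is real on $\RR\setminus E$. By (ii), it has at most a simple pole at each finite point of $E$, with the degree as residue, and it vanishes at infinity. Its poles in $\HH$ are simple with integer residues, and those in the lower half-plane are their reflections. So it is rational, of the form $N/(w-\xi_0)+\sum_j\alpha_j/(w-a_j)$. Integration gives \eqref{Q}.
\end{proof}

Next we check that a trajectory arc is smooth enough for Theorem \ref{angles}.

\begin{lemma}\label{smooth}
Under the hypotheses of Theorem \ref{main}, for each $t\in(0,T)$ the arc $\gamma[0,t]$ is $C^1$ when parameterized by length, and it is analytic at the tip.
\end{lemma}
\begin{proof}
If $W$ is a local primitive of $e^{-i\phi}\sqrt Q$, then its derivative $W'(\gamma)\mathbf t$ along $\gamma(0,T)$ is real and non-zero. Near the tip, $W-W(\gamma(t))$ is therefore a conformal map taking the arc into $\RR$.

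It remains to consider the base. There, termwise integration gives a primitive
\[W(w)=b\,(w-\xi_0)^\nu k(w),\qquad \nu=\tfrac12(N+2)>0,\]
with $b\neq0$, $k$ holomorphic at $\xi_0$, and $k(\xi_0)=1$. Choose its sign so that $W'(\gamma)\mathbf t>0$. Since $W(\xi_0)=0$, we also have $W(\gamma)>0$. Thus $\nu\arg(\gamma-\xi_0)+\arg k(\gamma)$ is constant, and $\arg(\gamma-\xi_0)$ has a limit $\pi\psi$ at the base. Moreover,
\[0<\frac{W'(\gamma)\mathbf t}{W(\gamma)}=(\nu+o(1))\frac{\mathbf t}{\gamma-\xi_0},\]
so $\mathbf t\to e^{i\pi\psi}$. Hence the arc has finite length and is $C^1$ up to $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$ and let $\beta$ be $\gamma[0,t]$ parameterized by length. The argument of $Q(\beta)\beta'^2$ is constant. By \eqref{Q}, so is the continuous function $2\tau+N\sigma+\chi$, and its value at $s=0$ shows that
\begin{equation}\label{constant}
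2\tau+N\sigma+\chi=(N+2)\pi\psi.
\end{equation}
Put $s=s(x)$ and integrate over $I$. By Lemma \ref{smooth} and Theorem \ref{angles},
\[2(C^+-\xi)+N(\xi_0-C^-)+\sum_j\alpha_j(a_j-A_j)=(N+2)\psi\,(C^+-C^-).\]
This is \eqref{linear}. The functions $C^\pm$ and $A_j$ satisfy \eqref{loewner}, so \eqref{linear} shows that $\xi$ is differentiable on $(0,T)$, with derivative \eqref{ode}.
\end{proof}

\subsection*{An extension to slits with corners}
Suppose that $\gamma$ consists of finitely many $\phi_k$-trajectory arcs, joined at points of $\HH$ where $Q\neq0,\infty$. Lattice paths, with $Q=1$, are of this kind. Such slits are treated in \cite{Tsai} by induction on the number of pieces; here they can be treated at once.

Let the tangent turn through $\pi\delta_k$, $|\delta_k|<1$, at the corner $\beta(s_k)$, and fix a time at which the tip is not a corner. The proofs of \eqref{sigma} and \eqref{chi} are unchanged. In the proof of \eqref{tau}, delete the boundary points $(s_k,s_k)$ from the triangle. The difference quotient of $\beta$ is an average of tangent vectors, so near each deleted point it stays in an open half-plane bounded by a line through $0$. Hence $\Theta$ is still bounded, and \eqref{tau} holds with $\tau$ jumping by $\pi\delta_k$ at $s_k$.

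The right side of \eqref{constant} now gains $2\pi\delta_k$ when $s>s_k$. The set where $s(x)>s_k$ is the interval between the two preimages $B_k^-<B_k^+$ of the corner, and these satisfy \eqref{loewner} just as $C^\pm$ do. So \eqref{linear} and \eqref{ode} remain true, with the same $\Sigma_0$, if for each corner already passed we add the points $B_k^\pm$ to the list of the $A_j$, with exponents $\pm2\delta_k$.

\section{Examples, and the hypotheses of Theorem \ref{main}}
This section is not needed for the proofs above.

\subsection*{A straight slit and the degree of a corner}
Our formula for $\mu^\pm$ is the relation between angles and degrees used in the proof of \cite[Corollary 2.5]{Tsai}. It can be restated as a count of trajectories. Let the sides of a corner of opening $\pi\psi$ at $\xi_0$ be, in anticlockwise order, a $\theta$- and a $\theta'$-trajectory arc. Choose representatives modulo $\pi$ with $\theta\in[0,\pi)$ and $\theta'\in(0,\pi]$, and let $J$ trajectories end at $\xi_0$ inside the corner.

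Use the coordinate $(w-\xi_0)k(w)^{1/\nu}$, with $k$ and $\nu$ as in Lemma \ref{smooth}. All these arcs become rays. As a ray sweeps the corner, $\frac12\arg(Q\,dw^2)$ along it increases by $\nu\pi\psi$, passing a multiple of $\pi$ at each trajectory. Thus $\nu\pi\psi=\theta'-\theta+J\pi$, or
\[(N+2)\psi-2=2\left[\frac{\theta'-\theta}{\pi}+J-1\right].\]
This is the definition of degree printed in \cite{Tsai}, except that the difference of the angles must be oriented as above, not taken in absolute value.

To see that the orientation matters, let $Q=1$ and let $\gamma$ be a straight slit at angle $\phi$. Invariance of \eqref{linear} under real translations forces $\mu^-+\mu^+=-2$. Our values are $\mu^-=-2\phi/\pi$ and $\mu^+=2\phi/\pi-2$, whereas the absolute value would give $2\phi/\pi-2$ for both.

\subsection*{An essential singularity}
In place of (ii), the definition in \cite{Tsai} has a condition on trajectories, which holds in particular if they approach each point of $E$ from only finitely many directions. Its role there is to exclude essential singularities, but it does not quite do so. The trajectories of $e^wdw^2$ are level curves of $\im e^{w/2}$. Each lies in a horizontal strip, so they approach infinity in only two directions. Yet $e^w$ is not of the form \eqref{Q}.

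Conversely, every product of the form \eqref{Q} satisfies (ii). Since that form is part of the assertion of \cite[Theorem 1.2]{Tsai}, our condition (ii) admits every differential for which the assertion can hold.

The method still applies to differentials such as $e^wdw^2$, because the product form of $q$ was needed only to evaluate the integral of $\chi$. Assume (i), and assume (ii) only at $\xi_0$, with exponent $N>-2$. With $q=Q/(w-\xi_0)^N$, integrating \eqref{constant} gives
\[2\xi=-\mu^-C^--\mu^+C^++N\xi_0+\frac1\pi\int_I\chi(s(x))\,dx.\]
For $Q=e^w$ we have $\chi(s(x))=\im f_t(x)$. Lemma \ref{poisson}, applied to $\im(f_t(z)-z)$, shows that the last term equals $2t$. Hence
\[\dot\xi=1-\frac{\mu^-}{C^--\xi}-\frac{\mu^+}{C^+-\xi}.\]

\end{document}
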